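\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Hc}{\overline{\mathbb H}}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Jac}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Periodic solutions for the full Benney chain]
{On the breakdown of periodic solutions\\ for the full Benney chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spatially periodic solutions of the full Benney moment chain in its kinetic form, also known as the Vlasov--Benney equation. Our main result is that every smooth hyperbolic initial datum which is not spatially homogeneous breaks down in finite time: either the solution ceases to be smooth, or a complex characteristic speed appears. No smallness, genericity or genuine nonlinearity is assumed. Thus the only global hyperbolic periodic solutions are the homogeneous ones. We also prove that for generic smooth or Gevrey data a classical solution cannot exist for all time, even if complex speeds are allowed. Two observations replace the Riccati equation of Lax. The first is that the complex Riemann invariant is an open map, uniformly in time. The second is that the hodograph function stays bounded on its level curves, which limits the area that these curves can sweep.
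\end{abstract}

\maketitle

\section{Introduction}

Consider a particle on the circle $\T=\R/\mathbb Z$ with the Hamiltonian $H=p^2/2+u(q,t)$. The Benney equations ask for a real first integral $f(q,p,t)$ of this system which generates its own potential:
\begin{equation}\label{benney}
f_t+pf_q-u_qf_p=0,\qquad u=\int_\R f\,dp .
\end{equation}
The moments $A^k=\int p^kf\,dp$ then satisfy the chain
$$A^k_t+A^{k+1}_q+kA^{k-1}A^0_q=0,$$
found by Benney \cite{benney} in the theory of long waves; see \cite{gibbons,zakharov} for the kinetic form. In plasma physics \eqref{benney} is the quasineutral limit of the Vlasov--Poisson system for ions. The generating function of the moments,
\begin{equation}\label{lambda}
\lambda(q,p,t)=p+\int_\R\frac{f(q,s,t)}{p-s}\,ds,
\end{equation}
is another first integral, holomorphic in the half-plane $\Hp=\{\Im p>0\}$. Reductions of the chain are obtained by restricting the form of $\lambda$ \cite{gt}. For example, if $\lambda^{n+1}$ is a polynomial in $p$ one gets the dispersionless Lax system, which describes the potentials having a polynomial integral of motion.

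The boundary values of $\lambda$ form a continuum of Riemann invariants, and their characteristic speeds are the real numbers $p$. The remaining speeds are the zeros of $\lambda_p$. In the spirit of Teshukov \cite{teshukov}, we call $f$ \emph{hyperbolic} at the time $t$ if
$$\lambda_p(q,p,t)\ne0\qquad\text{for all } q\in\T,\ p\in\Hc .$$
This is a Penrose stability condition. It holds, for instance, if $f$ is a local Maxwellian. A zero $z\in\Hp$ of $\lambda_p$ is called a \emph{complex speed}. It gives modes $e^{ik(q-zt)}$ of the linearized equation with frozen coefficients, and these grow arbitrarily fast as $k\to+\infty$.

For genuinely nonlinear $2\times2$ systems, Lax \cite{lax} proved that non-constant periodic data lead to blow up. Bialy \cite{bialy} carried this analysis over to the dispersionless Lax system. He showed that the extreme speeds are genuinely nonlinear, and he classified the doubly periodic solutions for $n=3$; further cases are treated in \cite{bm}. At the end of \cite{bialy} he asked whether periodic hyperbolic initial data can give solutions existing for all time, what happens for other reductions, and whether the hodograph method can help to decide this.

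Here we take up the question of global existence for the unreduced chain. The method of Lax has no starting point in this case, since a hyperbolic solution has no discrete speeds at all. The results known to us are local in time. Analytic data give local solutions \cite{jn}. Complex speeds make the problem ill-posed in Sobolev spaces \cite{bn,hkn}. Local well-posedness in Sobolev spaces was proved for one-bump data by Bardos and Besse \cite{bb}, and by Han-Kwan and Rousset \cite{hkr} under a Penrose condition which implies hyperbolicity.

We take the initial datum $f_0$ in the Schwartz space $\Sw$ of real functions on $\T\times\R$. By a \emph{classical solution} on $[0,T]$ we mean a $C^2$ solution of \eqref{benney} whose derivatives of order at most two are uniformly $O(|p|^{-3})$. No sign condition on $f$ is needed. Our main result is the following.

\begin{theorem}\label{main}
Let $f_0\in\Sw$ be hyperbolic and suppose that $\partial_qf_0\not\equiv0$. Then there is $T_0=T_0(f_0)<\infty$ such that every classical solution on $[0,T_0]$ with initial datum $f_0$ has a complex speed at some point $(q,t)$.
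\end{theorem}

Applying the theorem with an arbitrary initial moment we get a classification.

\begin{corollary}
Let $f$ be a classical solution for all $t\ge0$ which at every moment belongs to $\Sw$ and is hyperbolic. Then $f$ is a function of $p$ only.
\end{corollary}

The theorem also shows that a solution of \cite{hkr} with non-homogeneous datum in $\Sw$ can never be continued for all time as a smooth Penrose stable solution, however close the datum is to a Maxwellian.

Theorem \ref{main} leaves open the possibility that the solution goes on in the presence of complex speeds. Our second result says that generically it cannot do so for ever. For $\sigma>1$ let $G^\sigma\subset\Sw$ be the Gevrey space with the norm
$$\|g\|=\sup_{j,l\ge0}\ \sup_{q,p}\ \frac{e^{p^2/2}\,|\partial_q^j\partial_p^lg|}{((j+l)!)^{\sigma}} .$$

\begin{theorem}\label{generic}
Let $X$ be $\Sw$ or $G^\sigma$, $\sigma>1$, and let $\mu\in\Sw$. For every $g$ in a residual subset of $X$ there is $T<\infty$ such that \eqref{benney} has no classical solution on $[0,T]$ with initial datum $\mu+g$.
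\end{theorem}

In particular, there are positive, Penrose stable, arbitrarily small Gevrey perturbations of the Maxwellian $e^{-p^2/2}$ whose solutions lose smoothness in finite time.

To prove Theorem \ref{main} we follow the level curves $\lambda=c$ in the complex domain. They are of two kinds, closed curves and arcs, and each carries a conserved mass. As long as there are no complex speeds the arcs cannot reconnect, and we show that this forces them to sink towards the real axis. On the other hand, arcs which are close to a closed curve cannot sink, because $\lambda$ is uniformly open.

The two observations behind this argument are explained in Section \ref{obs}, and Theorem \ref{main} is proved in Section \ref{hyp}. In Section \ref{ell} we show that a long-lived solution imposes an analyticity condition on its initial datum. In Section \ref{gen} we deduce Theorem \ref{generic}. Section \ref{proof} contains the proof of the basic lemma.

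\section{Main observations}\label{obs}

Let $f$ be a classical solution on $[0,T]$. Put $F=\sup|f_0|$ and $\Sigma=\T\times\R$. The constants $C$ below may depend on $f_0$ and on objects chosen in terms of $f_0$, but never on the solution or on $T$. Area in the complex plane is denoted by $dA$.

\begin{lemma}\label{basic}
The function $\lambda$ has the following properties.
\begin{enumerate}[(a)]
\item It is $C^1$ on $\T\times\Hc\times[0,T]$, and $\lambda-p$, $\lambda_p-1$, $\lambda_q$ tend to zero uniformly as $p\to\infty$. On $\Sigma$ one has $\Im\lambda=-\pi f$, and everywhere
$$\lambda_t+p\lambda_q-u_q\lambda_p=0 .$$
\item $|\Im(\lambda-p)|\le\pi F$ and $|\lambda_p-1|\le\pi F/\Im p$.
\item For every disc $B\subset\C$, the volume of $\{\lambda\in B\}\subset\T\times\Hp$ and the integral of $|p|$ over $\{\lambda\in B\}\cap\Sigma$ are at most $C$ at every moment.
\item For every $b>0$ there is $\delta(b)>0$, depending only on $b$ and $F$, with the following property. Let $B$ be an open disc of diameter at most $\delta(b)$, and fix $(q,t)$. If a component of $\{p\in\Hp:\lambda(q,p,t)\in B\}$ contains a point with $\Im p\ge b$, then it lies in $\{\Im p>b/2\}$ and is mapped onto $B$.
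\end{enumerate}
\end{lemma}

\begin{remark}
Item (a) is classical \cite{gibbons,zakharov}. Item (d) is our first observation. It comes from a normal family argument, and its point is that $\delta$ does not deteriorate with time, although we have no control of the derivatives of $f$.
\end{remark}

By (a), the restriction $\lambda|_\Sigma$ is constant along the trajectories of $\ddot q=-u_q$. The flow preserves area, so the Jacobian
$$\Jac=\Im(\bar\lambda_q\lambda_p)$$
of $\lambda|_\Sigma$ is also constant along them. Hence the set $\lambda(\Sigma)$ and the set of critical values of $\lambda|_\Sigma$ do not depend on $t$. We call $c\in\C$ \emph{regular} if it is not such a critical value. Since $\lambda$ is proper, Sard's theorem shows that the regular values form an open dense set.

Let $p=p(c;q,t)=\alpha+i\beta$ be a simple root of the equation $\lambda=c$. It follows from (a) that
\begin{equation}\label{fluid}
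p_c=1/\lambda_p,\qquad p_t+pp_q+u_q=0,\qquad \beta_t+(\alpha\beta)_q=0 .
\end{equation}
Thus $\beta$ is the density of a fluid moving with the velocity $\alpha$.

Assume for the rest of this section that there are no complex speeds:
\begin{equation}\label{real}
\lambda_p\ne0\quad\text{on }\T\times\Hp\times[0,T].
\end{equation}
Let $c$ be regular. Then $\lambda_p\ne0$ on the whole compact set $\{\lambda=c\}\subset\T\times\Hc$, because $\Jac\neq0$ at its real points. So this set is locally a graph over the $q$-axis, and at a real point $\beta_q=\Jac/|\lambda_p|^2\ne0$. It therefore has finitely many components, which we call \emph{leaves}, and they are of two kinds.

A \emph{closed leaf} is a closed curve in $\T\times\Hp$ which covers $\T$. A \emph{drop} is an arc with both ends on $\Sigma$. When lifted to $q\in\R$, a drop is a graph over a segment $\gamma_-\le q\le\gamma_+$, which may be longer than the period.

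By the implicit function theorem and compactness, leaves neither appear, disappear nor merge when $t$ varies in $[0,T]$ and $c$ varies in a disc of regular values. The ends $\gamma_\pm(c,t)$ of a drop move along trajectories. By \eqref{fluid}, the \emph{mass} $\int\beta\,dq$ of any leaf does not depend on $t$.

Our second observation is the following estimate.

\begin{theorem}\label{area}
Assume \eqref{real}. Let $D$ be a disc whose closure consists of regular values, and let $D'$ be the concentric disc of half the radius. Then every continuous family of drops over $D$ satisfies
\begin{equation}\label{sqrt}
\int_{D'}\int_0^T\int_{\gamma_-}^{\gamma_+}\beta\,|p_c|^2\,dq\,dt\,dA(c)\le C\sqrt{1+T}.
\end{equation}
\end{theorem}

\begin{proof}
Lift the family to $q\in\R$, extend $\beta$ by zero outside the drop, and put
$$W(c;q,t)=\int_{-\infty}^q\beta(c;x,t)\,dx .$$
Then $0\le W\le m(c)\le C$, where $m(c)$ is the mass of the drop.

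We claim that $W$ has a bounded Laplacian in $c$. Fix $(x,t)$, and let $G_x$ be the set of $p\in\Hc$ such that $(x,p)$ belongs to one of the lifted drops. This set is open and closed in $\{p:\lambda(x,p,t)\in D\}$, and $\lambda$ is injective on it. For $\phi\in C_c^\infty(D)$, a change of variables and Green's formula give
$$\int_D\beta\,\Delta\phi\,dA(c)=\int_{G_x}\Im p\;\Delta_p(\phi\circ\lambda)\,dA(p)=\int_{G_x\cap\R}\phi(\lambda)\,dp .$$
Integrate this over $x<q$. The real points of the family are the ends of the drops. They are parametrized by $c$, and on them $dx\,dp=dA(c)/|\Jac_\pm(c)|$, where $\Jac_\pm$ are the values of $\Jac$ at the two ends. Hence
$$0\le\Delta_cW\le|\Jac_-|^{-1}+|\Jac_+|^{-1}\le C$$
in the sense of distributions. The bound is independent of $t$ because $\Jac$ is conserved. By the interior gradient estimate for the Poisson equation, the function $M=2i\,\partial_cW$ satisfies
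\begin{equation}\label{Mbound}
|M(c;q,t)|\le C\qquad\text{for } c\in D' \text{ and all } q,t .
\end{equation}

Since $\beta$ vanishes at the ends, inside the drop we have $M=\int_{\gamma_-}^qp_c\,dx$ and $W_t=-\alpha\beta=-\Im(p^2/2)$. Therefore, for fixed $c$,
$$dM=p_c\,(dq-p\,dt),\qquad d\bar M\wedge dM=-2i\beta|p_c|^2\,dq\wedge dt$$
in the strip $\gamma_-\le q\le\gamma_+$, $0\le t\le T$. The function $M$ is constant on each side of the strip: it equals $0$ on the left side and $2i\,\partial_cm$ on the right one. Applying Stokes' formula to $\bar M\,dM$ and using \eqref{Mbound}, we get
\begin{equation}\label{stokes}
\int_0^T\!\!\int_{\gamma_-}^{\gamma_+}\beta|p_c|^2\,dq\,dt\le C\big(\ell(c,0)+\ell(c,T)\big),
\qquad \ell(c,t)=\int_{\gamma_-}^{\gamma_+}|p_c|\,dq .
\end{equation}

It remains to estimate $\ell$. By the Cauchy--Schwarz inequality,
$$\Big(\int_D\ell\,dA\Big)^2\le\int_D\int_{\gamma_-}^{\gamma_+}|p_c|^2\,dq\,dA\cdot\int_D(\gamma_+-\gamma_-)\,dA .$$
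The first factor is the volume which the drops occupy in $\T\times\Hp$, so it is at most $C$ by Lemma \ref{basic}(c). Next, $\int_D|\dot\gamma_\pm|\,dA$ equals the integral of $|p|\,|\Jac|$ over the set of the corresponding ends in $\Sigma$. This is at most $C$, again by (c). Hence the second factor is at most $C(1+t)$. Integrating \eqref{stokes} over $D'$ we obtain \eqref{sqrt}.
\end{proof}

\begin{remark}
Up to normalization, $M$ is the derivative of the action with respect to $\lambda$. This is the function on which the hodograph method for the Benney equations is built \cite{gk,yg}. The formula for $\Delta\beta$ is the half-plane form of Littlewood's identity for the Nevanlinna counting function. The left side of \eqref{stokes} is the area swept by the drop in the $M$-plane.
\end{remark}

\section{Hyperbolic regime}\label{hyp}

We first find, at $t=0$, a place where closed leaves turn into drops.

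\begin{lemma}\label{touch}
Let $f_0\in\Sw$ be hyperbolic and $\partial_qf_0\not\equiv0$. Then there are $c_0\in\C$ and a continuous function $P:\T\to\Hc$ such that
\begin{enumerate}[(a)]
\item $\lambda(q,P(q),0)=c_0$ for all $q$;
\item $P(q_1)$ is real for some $q_1$, but $m=\int_\T\Im P\,dq>0$;
\item the graph of $P$ is a uniform limit of closed leaves which are graphs over $\T$ and lie over regular values.
\end{enumerate}
\end{lemma}

\begin{proof}
At $t=0$ the level curves of $\lambda$ solve the equation $dp/dq=-\lambda_q/\lambda_p$. By hyperbolicity its right side is Lipschitz on $\T\times\Hc$. It is also holomorphic in $p\in\Hp$ and tends to zero at infinity. Let $P_z$ be the solution with $P_z(0)=z$. Consider the open set of $z\in\Hp$ for which $P_z$ stays in $\Hp$ for $0\le q\le1$, and let $U$ be the component of this set which contains all $z$ with large $\Im z$.

By Lemma \ref{basic}(b), $\lambda(0,\cdot,0)$ is injective in the half-plane $\Im p>\pi F$. Hence $P_z(1)=z$ for large $\Im z$, and by analyticity for all $z\in U$. For $z\in\partial U$ the solution $P_z$ is a uniform limit of these periodic solutions. It lies in $\Hc$ and must touch the real axis.

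Suppose that $P_z$ is entirely real for every $z\in\partial U$. Then $U=\Hp$. For each $q$ the function $P_z(q)-z$ is holomorphic in $\Hp$, continuous in $\Hc$, real on $\R$ and zero at infinity. So it vanishes identically. This gives $\lambda_q\equiv0$ and $\partial_qf_0\equiv0$, a contradiction.

Thus some $P=P_{z_0}$, $z_0\in\partial U$, satisfies (a) and (b). The values $\lambda(0,z,0)$ for $z\in U$ near $z_0$ fill an open set, so they include regular values. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a classical solution on $[0,T]$ satisfies \eqref{real}. We shall bound $T$ in terms of $f_0$.

\emph{Choice of the discs.} Let $c_0,P,q_1,m$ be given by Lemma \ref{touch}. Choose $\eps>0$ so small that at $t=0$, for $p\in\Hc$ with $|p-P(q)|\le\eps$,
\begin{equation}\label{tube}
\lambda(q,p,0)-c_0=\lambda_p(q,P(q),0)\,(p-P(q))\,(1+w),\qquad|w|\le\tfrac12 .
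\end{equation}
Put $\rho=|\lambda-c_0|$. Choose $r>0$ such that $2r\le\delta(m/4)$, such that $\rho>r$ when $t=0$ and $|p-P(q)|=\eps$, and such that $r$ is a regular value of $\rho|_\Sigma$ at $t=0$. The last condition can be met by Sard's theorem, and it then holds for all $t$.

Let $B$ be the open disc of radius $r$ centered at $c_0$. Define
$$Y=\{\rho\le r\}\subset\T\times\Hc\times[0,T],\qquad N_0=Y\cap\{t=0,\ |p-P(q)|<\eps\}.$$
The set $Y$ is compact, and $N_0$ is open and closed in $Y\cap\{t=0\}$.

Since $P(q_1)$ is real, \eqref{tube} shows that the values of $\lambda$ on $N_0\cap\{q=q_1\}$ omit an open sector with vertex $c_0$. Choose a disc $D$ whose closure lies in $B$ and in this sector and consists of regular values. A leaf over $D$ contained in $N_0$ misses the fiber $q=q_1$, so it is a drop. These drops form finitely many families over $D$.

Finally, by Lemma \ref{touch}(c) we can choose a closed leaf $\Lambda\subset N_0$ which is a graph over $\T$, lies over a regular value in $B$, and has mass at least $m/2$. All these choices depend only on $f_0$.

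\emph{The set $N_0$ does not merge with other parts of $Y$.} At every point where $\rho=r$ there is a spatial direction in which $\rho$ decreases. For $p\in\Hp$ this follows from \eqref{real}. For real $p$ it follows from the choice of $r$, and the direction can be taken tangent to $\Sigma$. A partition of unity gives a smooth, compactly supported spatial vector field $V$, depending on $t$ and tangent to $\Sigma$, with $V\rho<0$ on $\{\rho=r\}$.

For large $k$ the field $-\partial_t+kV$ also decreases $\rho$ on this level. Its flow therefore retracts $Y$ continuously onto $Y\cap\{t=0\}$. Let $N$ be the preimage of $N_0$ under this retraction. It is open and closed in $Y$, and its slice at $t=0$ is $N_0$. Consequently $\Lambda$ stays in $N$ for all $t$, and every leaf over $D$ contained in $N$ belongs to one of our finitely many families of drops.

\emph{The drops cannot sink.} Fix $t$. The density of $\Lambda$ has integral at least $m/2$ over $\T$, and it is at most $C_0=|c_0|+r+\pi F$ by Lemma \ref{basic}(b). Hence it is at least $m/4$ on a set $E\subset\T$ of measure at least $m/(4C_0)$.

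For $q\in E$ consider the component of $\{p\in\Hp:\lambda(q,p,t)\in B\}$ which meets $\Lambda$. Being connected, it lies in $N$. By Lemma \ref{basic}(d) it lies in $\{\Im p>m/8\}$ and is mapped onto $B$. So for every $c\in D$ and $q\in E$, one of our drops over $c$ has a point above $q$ at which $\beta>m/8$. At this point $|p_c|\ge(1+8\pi F/m)^{-1}$ by Lemma \ref{basic}(b). Summing over the families, we get
$$\sum\int_{\gamma_-}^{\gamma_+}\beta|p_c|^2\,dq\ \ge\ \frac{m}{4C_0}\cdot\frac m8\cdot\Big(1+\frac{8\pi F}{m}\Big)^{-2}$$
for all $c\in D$ and all $t\in[0,T]$.

Together with Theorem \ref{area}, this gives $T\le C\sqrt{1+T}$. Thus $T$ is bounded in terms of $f_0$, which proves the theorem.
\end{proof}

\section{Passage to the elliptic regime}\label{ell}

From now on we assume neither hyperbolicity nor \eqref{real}. Call $\xi\in\R$ \emph{simple} for $f_0$ if the following two conditions hold at $t=0$.
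\begin{enumerate}[(i)]
\item For each $q$ the equation $\Re\lambda=\xi$ has exactly one real solution $p$, and $\Re\lambda_p>0$ there.
\item The value $h(\xi,q)$ of $\Im\lambda$ at this solution has a unique maximum point in $q\in\T$, and the maximum is non-degenerate.
\end{enumerate}
These conditions are open in $(\xi,f_0)\in\R\times\Sw$. Let $A$ be a bounded open interval such that all points of $\bar A$ are simple. Put
$$c(\xi)=\xi+i\max_qh(\xi,q),\qquad \Gamma=c(A),\qquad\Omega=\{c(\xi)+iy:\xi\in A,\ y>0\}.$$
The arc $\Gamma$ is smooth and $\Omega$ is disjoint from $\lambda(\Sigma)$. Each value $c(\xi)$ is taken at exactly one point of $\Sigma$. This point depends smoothly on $\xi$, and at it the differential of $\lambda|_\Sigma$ has the image $\R\,c'(\xi)$.

By the argument principle, for $c\in\Omega$ and any $(q,t)$ the equation $\lambda=c$ has exactly one root $p(c;q,t)=\alpha+i\beta$ in $\Hp$, counted with multiplicity. Indeed, the number of roots is constant in $\Omega$ and equals one for large $\Im c$. By \eqref{fluid}, the \emph{action}
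$$I(c)=\int_\T p(c;q,t)\,dq,\qquad c\in\Omega,$$
does not depend on $t$. It is a holomorphic function determined by $f_0$.

\begin{theorem}\label{continuation}
There is $T_1=T_1(f_0,A)$ such that, if a classical solution exists on $[0,T_1]$, then $I$ extends holomorphically through some point of $\Gamma$.
\end{theorem}

\begin{proof}
Let $\gamma(\xi,t)$ be the trajectory on which $\lambda=c(\xi)$. The image of the differential of $\lambda|_\Sigma$ is conserved along it, so
$$J(\xi,t)=\lambda_p(\gamma,\dot\gamma,t)/c'(\xi)$$
is real. By (i), $J(\xi,0)>0$.

For every solution $Z$ of the Jacobi equation $\ddot Z+u_{qq}Z=0$ along $\gamma$, the quantity $\lambda_qZ+\lambda_p\dot Z$ is constant, because $\lambda$ is a first integral. The Wronskian is a non-degenerate pairing on the solutions. Hence $\lambda_p$ is itself a solution, and its derivative is $-\lambda_q$. Taking $Z=\partial_\xi\gamma$ we get
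\begin{equation}\label{wronskian}
J\dot Z-\dot JZ=1 .
\end{equation}
In particular $J$ changes sign at each of its zeros in $t$.

\emph{The meaning of the sign of $J$.} Fix $(\xi,t)$ and $\zeta\in\Hp$. The points $c_\eps=c(\xi)+\eps c'(\xi)\zeta$ lie in $\Omega$ for small $\eps>0$. Near $p=\dot\gamma$ we have
$$\lambda(\gamma,p,t)=c(\xi)+Jc'(\xi)(p-\dot\gamma)+o(|p-\dot\gamma|).$$
If $J>0$, Rouch\'e's theorem and the uniqueness of the root give
\begin{equation}\label{contact}
p(c_\eps;\gamma,t)=\dot\gamma+\eps\zeta/J+o(\eps).
\end{equation}

If $J<0$, the roots $p(c_\eps;\gamma,t)$ cannot accumulate at $\dot\gamma$, since they would then satisfy \eqref{contact} and lie in the lower half-plane. The value $c(\xi)$ is taken nowhere else on $\Sigma$. Hence for every $q$ the equation $\lambda=c(\xi)$ has a root in $\Hp$. This root is simple, because nearby points of $\Omega$ have only one preimage. By the implicit function theorem and compactness of $\T$, the function $p(c;q,t)$ extends holomorphically to a neighborhood of $c(\xi)$ independent of $q$. Then so does $I$.

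It is therefore enough to bound $T$ under the assumption that $J>0$ on $A\times[0,T]$.

\emph{The trajectories cannot spread.} Fix $\xi_0\in A$. At $t=0$ the curve $\lambda(q,\R,0)$ passes through $c(\xi_0)$ for only one $q$. By Fatou's lemma there is $b>0$ with $\Im I(c)\ge b$ for all $c\in\Omega$ near $c(\xi_0)$. Let $B$ be a small disc centered at $c(\xi_0)$, of diameter at most $\delta(b)$. Let $A'\subset A$ be a non-trivial segment with $c(A')\subset B$.

Fix a point of $B\cap\Omega$. At each moment $t$ there is $q_*$ at which its root has $\beta\ge b$. By Lemma \ref{basic}(d) and the uniqueness of the root, $\beta(c;q_*,t)>b/2$ for all $c\in B\cap\Omega$. Comparing this with \eqref{contact}, we see that $\gamma(\xi,t)\notin q_*+\mathbb Z$ for all $\xi\in A'$. Since $\gamma$ is continuous in $\xi$, it follows that
\begin{equation}\label{spread}
\int_{A'}Z(\xi,t)\,d\xi\le1 .
\end{equation}

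\emph{The trajectories must spread.} For $\xi\in A'$ take a disc of a fixed small radius which lies in $\Omega$ and touches $\Gamma$ at $c(\xi)$. The function $\beta(\cdot\,;\gamma,t)$ is positive and harmonic in $\Omega$, and $\beta\ge\Im c-\pi F$. By Harnack's inequality it is at least $1/C$ at the center of the disc. Harnack's inequality in the disc then gives $\beta(c_\eps;\gamma,t)\ge\eps/C$ for $\zeta=i$. So $J\le C$ by \eqref{contact}.

Put $R=Z/J$. By \eqref{wronskian}, $\dot R=J^{-2}\ge1/C$. Hence there is $t_1$, depending only on the initial datum and on $A'$, such that $R\ge1$ and $Z>0$ for $t\ge t_1$, $\xi\in A'$. For these $t$ the derivative of $1/R$ equals $-Z^{-2}$. If $\tau=T-t_1>0$, H\"older's inequality gives
$$1\ge\frac1{R(\xi,t_1)}\ge\int_{t_1}^TZ^{-2}\,dt\ge\tau^3\Big(\int_{t_1}^TZ\,dt\Big)^{-2}.$$
Thus $\int_{t_1}^TZ\,dt\ge\tau^{3/2}$. Integrating over $A'$ and using \eqref{spread}, we get $|A'|\tau^{3/2}\le\tau$. So $T\le t_1+|A'|^{-2}$, which completes the proof.
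\end{proof}

\begin{remark}
The use of a Riccati equation for $1/R$ along trajectories without conjugate points goes back to Hopf \cite{hopf}. That loss of hyperbolicity can force analyticity of the data is known for other first order systems; see \cite{lmx,metivier}. In Theorem \ref{continuation} the constraint is non-local, and it appears only after a finite time.
\end{remark}

\section{Generic initial data}\label{gen}

In this section we prove Theorem \ref{generic}. All functions are taken at $t=0$. We use three properties of the space $X$. It is a Baire space continuously embedded in $\Sw$. It contains the functions $\sin^2(\pi(q-q_0))\,e^{-(p-a)^2}$. Finally, for
$$e_{k,n}(q,p)=\exp(2\pi ikq+inp-p^2)$$
and any $\kappa>0$, we have $e^{-\kappa n}\Re e_{k,n}\to0$ in $X$ as $n\to\infty$ with $|k|\le Cn$. Indeed, the seminorms of $\Re e_{k,n}$ in $\Sw$ grow polynomially in $n$, and its norm in $G^\sigma$ is at most $C\exp(Cn^{1/\sigma})$.

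\begin{lemma}\label{dense}
The set of $g\in X$ for which $\mu+g$ has a simple point is open and dense.
\end{lemma}

\begin{proof}
Openness was noted above. Take any $f_0=\mu+g$ and a large $\xi$. Condition (i) holds by Lemma \ref{basic}(a). Let $\psi$ be the Cauchy integral, as in \eqref{lambda}, of $\phi(p)=e^{-(p-\xi)^2}$. If $f_0$ is replaced by $f_0+\eps\phi$, then at $\eps=0$
$$\partial_\eps h(\xi,q)=-\pi\phi-\frac{\Im\lambda_p}{\Re\lambda_p}\Re\psi .$$
The right side, evaluated at the solution in (i), tends to $-\pi$ uniformly in $q$ as $\xi\to\infty$. Fix $\xi$ for which it is less than $-2$, and let $q_0$ be a maximum point of $h(\xi,\cdot)$.

The value $h(\xi,q)$ depends only on the profile $f_0(q,\cdot)$. So for small $\eps>0$, adding $\eps\sin^2(\pi(q-q_0))\phi$ to $f_0$ leaves $h(\xi,q_0)$ unchanged and lowers $h(\xi,q)$ by at least $\eps\sin^2(\pi(q-q_0))$. The maximum becomes unique and non-degenerate.
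\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Fix an interval $A$ with rational ends. Let $\mathcal U\subset X$ be the open set of $g$ such that all points of $\bar A$ are simple for $\mu+g$. Write $\Gamma_g,\Omega_g,I_g$ for the objects of Section \ref{ell}.

Let $D$ be a disc with rational center and radius which lies over $A$, let $D'$ be the concentric disc of half the radius, and let $L$ be a positive integer. Denote by $E(D,L)$ the set of $g\in\mathcal U$ such that $\Gamma_g$ meets $D'$ and $I_g$ extends from $D\cap\Omega_g$ to a holomorphic function on $D$ bounded by $L$. By Lemma \ref{dense} and Theorem \ref{continuation}, it is enough to show that each $E(D,L)$ is nowhere dense.

Suppose not. The arc $\Gamma_g$ and the values $I_g(c)$ depend continuously on $g$. By Montel's theorem $E(D,L)$ then contains a neighborhood of some $g_0$. Consider the perturbations
$$g_n=\eta\Re e_{k,n},\qquad\eta=e^{-\kappa n},\qquad|k|\le Cn,$$
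where $\kappa>0$ and $k=k(n)$ will be chosen below. For large $n$ the difference $\Delta_n=I_{g_0+g_n}-I_{g_0}$ extends to $D$ and is bounded there by $2L$. Shifting the contour in \eqref{lambda}, upwards for $e^{inp}$ and downwards for $e^{-inp}$, we see that $g_n$ changes $\lambda$ by
\begin{equation}\label{packet}
-\pi i\,\eta\,e_{k,n}(q,p)+O(\eta e^{-n}),
\end{equation}
uniformly for $p$ in bounded subsets of $\Hc$.

Fix a closed disc in $D\cap\Omega_{g_0}$. For $c$ in this disc the roots $p(c;q)$ are simple and lie in a compact subset of $\Hp$. By \eqref{packet}, $\Delta_n$ is exponentially small on this disc. The two constants theorem then gives
\begin{equation}\label{upper}
|\Delta_n|\le Ce^{-\nu n}\quad\text{on }D',
\end{equation}
where $\nu>0$ does not depend on $\kappa$ or $k$. We take $\kappa=\nu/2$.

Now let $c_0\in\Gamma_{g_0}\cap D'$, and let $q_0$ be the value of $q$ at which $c_0$ is taken on $\Sigma$. Put $c_n=c_0+i/n$ and $p_n(q)=p(c_n;q)$, computed for the datum $\mu+g_0$.

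The derivative $\lambda_p$ does not vanish at any root of $\lambda=c_0$ in $\T\times\Hc$. At the real root this follows from (i), and the other roots are simple because $c_0\in\partial\Omega_{g_0}$. By compactness, $|\lambda_p|\ge1/C$ at $p_n(q)$, and $|p_n'(q)|\le C$. The distance from $c_n$ to $\lambda(\Sigma)$ is at least $1/(Cn)$, so $\Im p_n(q)\ge1/(Cn)$. By \eqref{contact}, $\Im p_n(q_0)\le C/n$.

Since $\eta$ is exponentially small, $c_n\in\Omega_{g_0+g_n}$ for large $n$, and the perturbed root can be computed from \eqref{packet} to first order. This gives
$$\Delta_n(c_n)=\pi i\,\eta\int_\T e^{2\pi ikq}\,\Phi(q)\,dq+O(n\eta^2+\eta e^{-n}),\qquad
\Phi=\frac{e^{inp-p^2}}{\lambda_p}\bigg|_{p=p_n(q)} .$$
The function $\Phi$ does not depend on $k$. It satisfies $|\Phi'|\le Cn|\Phi|$ and $|\Phi(q_0)|\ge1/C$. Hence $\|\Phi\|_{L^2}^2\ge1/(Cn)$, and by Parseval's identity at least half of $\|\Phi\|^2_{L^2}$ comes from the frequencies $|k|\le Cn$. So we can choose such a $k$ for which the integral has modulus at least $1/(Cn)$. Then $|\Delta_n(c_n)|\ge e^{-\nu n/2}/(Cn)$ for large $n$, which contradicts \eqref{upper}.
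\end{proof}

\section{Proof of Lemma \ref{basic}}\label{proof}

If a $C^1$ function and its derivative are $O(|p|^{-3})$, then its Cauchy integral is continuous on $\Hc$ and vanishes at infinity. We apply this to $f,f_q,f_p,f_t$. Together with the Plemelj formula this gives all of (a) except the equation. For the equation, integrate by parts and use \eqref{benney}:
$$\lambda_t+p\lambda_q-u_q\lambda_p=-u_q+\int\frac{f_t+pf_q-u_qf_s}{p-s}\,ds=-u_q+\int f_q\,ds=0 .$$

The function $f$ is transported by an area preserving flow, so $\sup|f|$ and $\iint f^2$ are constant in time. Item (b) now follows from $\int|p-s|^{-2}ds=\pi/\Im p$.

To prove (c), write $p=x+iy$. By Plancherel's theorem, for every $y\ge0$,
$$\iint|\lambda-p|^2\,dq\,dx\le2\pi^2\iint f_0^2\,dq\,dp .$$
Let $B\subset\{|c|\le a\}$. At the points where $\lambda\in B$ we have $y\le a+\pi F$. If in addition $|x|\ge2a+1$, then $1\le|x|\le4|\lambda-p|^2$. Both bounds in (c) follow.

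To prove (d), we show that for small $\delta$ the component in question lies in the disc of radius $b/2$ about its point with $\Im p\ge b$. Otherwise there are functions $\lambda_j$ satisfying (b), points $p_j$ with $\Im p_j\ge b$, and connected sets joining $p_j$ to the circle $|p-p_j|=b/2$ on which $|\lambda_j-\lambda_j(p_j)|\le1/j$. The functions $g_j(z)=\lambda_j(p_j+z)-\lambda_j(p_j)$ satisfy
$$g_j(0)=0,\qquad|g_j'(z)-1|\le\frac{\pi F}{b+\Im z}\quad\text{for }\Im z>-b .$$
So a subsequence converges locally uniformly to a non-constant holomorphic function. But the limit has a zero on every circle $|z|=s$ with $0<s\le b/2$, which is impossible.

The component is thus relatively compact in $\Hp$. Hence $\lambda$ maps it properly into $B$, and therefore onto $B$. \qed

\section{Concluding remarks and questions}

1. Theorem \ref{main} does not contain the results on finite reductions. For them $f$ is singular, and the discrete speeds are real zeros of $\lambda_p$. Such zeros also occur for Benney's original free surface problem. Theorem \ref{area} allows real zeros, and in Theorem \ref{main} they are excluded only at $t=0$. Is it true that $\Jac\equiv0$ for every global periodic solution without complex speeds?

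2. The time $T_0$ is not explicit, because Lemma \ref{basic}(d) was proved by compactness. For a perturbation of size $\eps$ of a Maxwellian we expect complex speeds to appear at a time of order $1/\eps$. We have not proved this.

3. Theorem \ref{generic} shows that a classical solution ceases to exist, but it does not describe the singularity. It would be interesting to know which derivative of $u$ blows up first. The theorem says nothing about analytic data. Theorem \ref{main} does apply to them: a global solution with a non-homogeneous hyperbolic analytic datum must pass through the region where the equation is ill-posed in Sobolev spaces.

4. The Vlasov--Benney equation makes sense on $\T^d$, where the function $\lambda$ is no longer available. For solutions depending on one space variable, integration over the other momenta gives \eqref{benney}, and our results apply. We do not know whether a non-homogeneous solution on $\T^d$, $d\ge2$, can stay smooth and Penrose stable for all time.

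\begin{thebibliography}{99}

\bibitem{bb} C. Bardos, N. Besse, The Cauchy problem for the Vlasov--Dirac--Benney equation and related issues in fluid mechanics and semi-classical limits, Kinet. Relat. Models 6 (2013), 893--917.

\bibitem{bn} C. Bardos, A. Nouri, A Vlasov equation with Dirac potential used in fusion plasmas, J. Math. Phys. 53 (2012), 115621.

\bibitem{benney} D. J. Benney, Some properties of long nonlinear waves, Stud. Appl. Math. 52 (1973), 45--50.

\bibitem{bialy} M. Bialy, On periodic solutions for a reduction of Benney chain, Nonlinear Differ. Equ. Appl. 16 (2009), 731--743; arXiv:0804.2187.

\bibitem{bm} M. Bialy, A. E. Mironov, In search of periodic solutions for a reduction of the Benney chain, arXiv:1706.05175.

\bibitem{gibbons} J. Gibbons, Collisionless Boltzmann equations and integrable moment equations, Physica D 3 (1981), 503--511.

\bibitem{gk} J. Gibbons, Y. Kodama, Solving dispersionless Lax equations, in: Singular Limits of Dispersive Waves, Plenum, 1994.

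\bibitem{gt} J. Gibbons, S. P. Tsarev, Conformal maps and reductions of the Benney equations, Phys. Lett. A 258 (1999), 263--271.

\bibitem{hkn} D. Han-Kwan, T. Nguyen, Ill-posedness of the hydrostatic Euler and singular Vlasov equations, Arch. Ration. Mech. Anal. 221 (2016), 1317--1344.

\bibitem{hkr} D. Han-Kwan, F. Rousset, Quasineutral limit for Vlasov--Poisson with Penrose stable data, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 1445--1495; arXiv:1508.07600.

\bibitem{hopf} E. Hopf, Closed surfaces without conjugate points, Proc. Nat. Acad. Sci. USA 34 (1948), 47--51.

\bibitem{jn} P.-E. Jabin, A. Nouri, Analytic solutions to a strongly nonlinear Vlasov equation, C. R. Math. Acad. Sci. Paris 349 (2011), 541--546.

\bibitem{lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, J. Math. Phys. 5 (1964), 611--613.

\bibitem{lmx} N. Lerner, Y. Morimoto, C.-J. Xu, Instability of the Cauchy--Kovalevskaya solution for a class of nonlinear systems, Amer. J. Math. 132 (2010), 99--123.

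\bibitem{metivier} G. M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy problem, Contemp. Math. 368 (2005), 337--356.

\bibitem{teshukov} V. M. Teshukov, On the hyperbolicity of the long wave equations, Dokl. Akad. Nauk SSSR 284 (1985).

\bibitem{yg} L. Yu, J. Gibbons, The initial value problem for reductions of the Benney equations, Inverse Problems 16 (2000), 605--618.

\bibitem{zakharov} V. E. Zakharov, On the Benney equations, Physica D 3 (1981), 193--202.

\end{thebibliography}

\end{document}
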